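\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}

\title{Testing cycle-freeness: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Seshadhri showed in 2009 that cycle-freeness of bounded degree graphs
has a one-sided error tester that runs in time
$\sqrt{n}\,\poly(d\eps^{-1}\log n)$ and exhibits a short cycle whenever
it rejects. The earlier proofs that we know rest on machinery built for
testing bipartiteness. We give a direct and elementary proof. Erase the
backtracking steps of a random walk, and call what remains its route.
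In a graph far from being a forest, a count of degrees shows that many
walks either contain a cycle or have a long route. Along any one fixed
route, however, the walk has no drift. So the long routes of independent
walks are likely to be distinct, and by the birthday paradox two of them
end at the same vertex. For every degree bound, the tester makes
$O(\eps^{-4}\sqrt{n}\log(n/\eps))$ queries and finds a cycle of length
$O(\eps^{-2}\log(n/\eps))$.
\end{abstract}

\section{Introduction}

A property tester inspects a small part of a large input, and must tell
inputs that have a property from inputs that are far from having
it~\cite{RS96,GGR98}. We work in the bounded degree model of Goldreich
and Ron~\cite{GR97}. The input is a simple undirected graph $G=(V,E)$
with $n$ vertices, each of degree at most $d$. A query $(v,i)$ returns
the $i$th neighbor of $v$, or reports that there is none. For
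$0<\eps<1$, the graph is \emph{$\eps$-far} from a property if no set of
at most $\eps dn$ edge changes gives it the property. A
\emph{one-sided tester} never rejects a graph with the property, and
rejects each $\eps$-far graph with probability at least $2/3$. Such a
tester can reject only after it has seen an actual violation.

\subsection{Cycle-freeness}

For the property of being a forest, a violation is a cycle. Goldreich
and Ron~\cite{GR97} showed that one-sided testing requires
$\Omega(\sqrt n)$ queries, although a number of queries independent of
$n$ is enough if forests may occasionally be rejected.
Seshadhri~\cite{S09} nearly matched the lower bound. His tester runs in
time $\sqrt{n}\,\poly(d\eps^{-1}\log n)$ and outputs a cycle of length
$\poly(\eps^{-1}\log n)$. We give a short proof of his theorem, with
the following explicit bounds.

\begin{theorem}\label{thm-main}
There is a tester that accepts every forest with probability $1$, and
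rejects every graph that is $\eps$-far from being a forest with
probability at least $2/3$. It makes
$O(\eps^{-4}\sqrt{n}\log(n/\eps))$ queries, and its running time is
larger by a factor of $O(\log n)$. Each rejection comes with a cycle of
$G$ of length $O(\eps^{-2}\log(n/\eps))$.
\end{theorem}

Where did earlier proofs spend their effort? The obstacle is that
random walks in $G$ need not mix. Seshadhri~\cite{S09} invokes the
decomposition lemma behind the bipartiteness tester of Goldreich and
Ron~\cite{GR99}. Inside each piece he shows that certain dominant edges
form a forest, separates heavy walks from light ones, and bounds a
variance. Czumaj, Goldreich, Ron, Seshadhri, Shapira, and
Sohler~\cite{CGRSSS} instead subdivide a random set of edges and show
that the resulting graph is far from bipartite. This reduction is
short, but it needs the whole analysis of a bipartiteness tester. Fei
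and Rubinfeld~\cite{FR26} recently simplified that analysis, obtaining
$O(\eps^{-16}\sqrt n\log n)$ queries for bipartiteness. They turn the
distributions of the walks into a solution of the Max-Cut semidefinite
program, estimate its value, and apply the Goemans--Williamson rounding
theorem. The combination of \cite{CGRSSS} and~\cite{FR26} is the
simplest previous approach that we know. Yoshida~\cite{Y26} gives
another analysis of such walks, for tolerant testing, by peeling off
pieces of the graph and proving a Cheeger-type bound on the remainder.

The proof below uses no reduction, decomposition, rounding theorem, or
mixing estimate. It consists of the birthday paradox and two
computations of the expected effect of one step of the walk
(Lemmas~\ref{lem-route} and~\ref{lem-drift}). Everything we use is
proved here.

The ingredients have precedents. The algorithm is essentially that
of~\cite{S09}, which follows~\cite{GR99}, with different parameters.
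Erasing backtracking steps also appears in~\cite{S09}, and amounts to
lifting the walk to the universal covering tree of $G$. In that
language, Lemma~\ref{lem-route} is a case of the Varopoulos--Carne
bound~\cite{V85,C85}, which on a tree can be proved in a few lines.
Lemma~\ref{lem-drift} adapts the computation of the speed of random
walk on random trees, due to Lyons, Pemantle, and Peres~\cite{LPP95}
and Aldous and Lyons~\cite[Proposition~4.9]{AL07}. It measures the same
surplus of edges as the two-sided tester of~\cite{GR97}. Our
contribution is the observation that these two estimates, with a
correction for connected components, suffice to prove the theorem.

Two other lines of work are related. Bencs et al.~\cite{BGJ26} and
Dozier~\cite{D26} prove birthday bounds for the self-intersection time
of a non-backtracking walk. They assume minimum degree at least three,
while most vertices of our graphs may have degree one or two. Also,
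cycle-freeness is a special case of a conjecture of Benjamini, Schramm,
and Shapira~\cite{BSS08} on one-sided testing of minor-closed
properties. Kumar, Seshadhri, and Stolman~\cite{KSS18} test all such
properties with $n^{1/2+o(1)}$ queries.

\section{Preliminaries and intuition}

We use the lazy random walk $v_0,v_1,\dots,v_\ell$. At each step it
picks $i\in\{1,\dots,2d\}$ uniformly, moves to the $i$th neighbor of
the current vertex if there is one, and otherwise stays in place. Thus
each incident edge is taken with probability $1/(2d)$.

A \emph{route} is a sequence $Q=(u_0,\dots,u_r)$ in which consecutive
vertices are adjacent and $u_{i+1}\ne u_{i-1}$ for $0<i<r$. Its length
is $|Q|=r$. A route is allowed to revisit vertices.

As the walk proceeds, we keep a route $R_t$ from $v_0$ to $v_t$ on a
stack. Start with $R_0=(v_0)$. If the walk stays in place, do nothing.
If it moves to the second-to-last vertex of $R_t$, delete the last
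vertex. If it makes any other move, append $v_{t+1}$. We call $R_\ell$
\emph{the route of the walk}. Each $R_t$ uses only edges that the walk
has crossed.

Here is the idea. At a vertex $v$, one edge shortens the route and the
other $\deg(v)-1$ edges lengthen it. So routes grow at a linear rate
when the average degree exceeds two. Along a route fixed in advance,
on the other hand, one edge leads forward and one leads back, and
linear progress is exponentially unlikely. After logarithmically many
steps the walk is therefore spread over far more than $n$ routes. These
have only $n$ possible endpoints, so we expect to see a repeated
endpoint before we see a repeated route. Two standard facts turn this
into a cycle.

\begin{claim}\label{clm-forest}
In a forest, two routes with the same first vertex and the same last
vertex are equal.
\end{claim}

\begin{proof}
If a route repeats a vertex, then a closest pair of equal entries is at
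least three steps apart and encloses a cycle. So every route in a
forest is a simple path, and such a path is determined by its ends.
\end{proof}

\begin{claim}[Birthday paradox]\label{clm-birthday}
For any distribution on $n$ points, $k$ independent samples are all
distinct with probability at most $e^{-k(k-1)/(2n)}$.
\end{claim}

\begin{proof}
As a function of two of the point masses $x$ and $y$, this probability
has the form $a+b(x+y)+cxy$ with $c\ge0$. If $x<1/n<y$, it therefore
does not decrease when we shift mass from $y$ to $x$ until one of them
equals $1/n$. At most $n$ shifts make the distribution uniform, and
then the probability is
$\prod_{i=0}^{k-1}(1-i/n)\le e^{-k(k-1)/(2n)}$.
\end{proof}

\section{From a single start vertex}

Set
\[
k=\lceil 3\sqrt n\,\rceil,\qquad
m=\lceil 32k/\eps\rceil,\qquad
\ell=\lceil 8\eps^{-2}\ln(5m^2)\rceil .
\]
All random walks below have $\ell$ steps.

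\begin{definition}
A route is \emph{long} if its length is at least $\eps\ell/2$. A walk
is \emph{useful} if its route is long or the edges it crosses contain
a cycle. Let $p_s$ be the probability that a random walk from $s$ is
useful.
\end{definition}

This section shows that a modest supply of useful walks is all that the
following procedure needs.

\begin{lemma}\label{lem-single}
If $p_s\ge\eps/8$, then {\sc Cycle Finder} on input $s$ outputs a cycle
with probability at least $1/2$.
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
{\sc Cycle Finder}\\
{\bf Input:} Vertex $s$
\begin{enumerate}
\item Take $m$ independent random walks from $s$. Let $G'$ be the graph
formed by $s$ and the edges that they cross.
\item Run a breadth-first search of $G'$ from $s$. If some edge of $G'$
is outside the search tree, output the cycle that it closes in the tree.
\end{enumerate}
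\end{minipage}}
\end{center}

We first show that no single long route is likely.

\begin{lemma}\label{lem-route}
Let $Q=(u_0,\dots,u_r)$ be a route with $u_0=s$ and $r\ge1$. A random
walk from $s$ satisfies $\pr[R_\ell=Q]\le 2e^{-r^2/(2\ell)}$.
\end{lemma}

\begin{proof}
Let $Z_t$ be the largest $z\le r$ such that $R_t$ begins with
$(u_0,\dots,u_z)$. Put $\lambda=r/\ell$ and $f(z)=\cosh(\lambda z)$.
Condition on the first $t$ steps of the walk.

If $R_t$ is not a prefix of $Q$, then $|R_t|>Z_t$, and appending or
deleting one vertex leaves $Z_t$ unchanged. If $R_t=(u_0,\dots,u_z)$,
then $Z_t$ rises by one if the walk moves to $u_{z+1}$, falls by one if
it moves to $u_{z-1}$, and otherwise stays the same. For $0<z<r$, the
expected change in $f(Z_t)$ is thus
\[
\frac{f(z+1)+f(z-1)-2f(z)}{2d}=\frac{\cosh\lambda-1}{d}\,f(z).
\]
For $z=0$ it is $(\cosh\lambda-1)f(0)/(2d)$, and for $z=r$ it is
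negative.

In all cases the expected change is at most $(\cosh\lambda-1)f(Z_t)$.
Since $f(Z_0)=1$, we get
$\E[f(Z_\ell)]\le(\cosh\lambda)^\ell\le e^{\lambda^2\ell/2}$. If
$R_\ell=Q$, then $f(Z_\ell)=f(r)\ge \frac12e^{\lambda r}$. By Markov's
inequality, this has probability at most
$2e^{\lambda^2\ell/2-\lambda r}=2e^{-r^2/(2\ell)}$.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem-single}]
Regard the $m$ walks as the start of an infinite sequence of
independent walks from $s$. The useful walks in this sequence are
themselves independent and identically distributed. Consider three bad
events.
\begin{enumerate}
\item \emph{Fewer than $k$ of the first $m$ walks are useful.} The
expected position of the $k$th useful walk is $k/p_s\le m/4$. By
Markov's inequality, this event has probability at most $1/4$.
\item \emph{The first $k$ useful walks have distinct endpoints.} Since
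$k(k-1)\ge6n$, Claim~\ref{clm-birthday} bounds the probability by
$e^{-3}<1/20$.
\item \emph{Two of the first $m$ walks have the same long route.} By
Lemma~\ref{lem-route}, a walk has any given long route with probability
at most $2e^{-\eps^2\ell/8}\le 2/(5m^2)$. A union bound over the
$\binom m2$ pairs bounds the probability by $1/5$.
\end{enumerate}
With probability at least $1/2$, none of these events occurs. Then two
useful walks among the first $m$ end at the same vertex. If $G'$ were a
forest, neither walk would contain a cycle, so both routes would be
long. They would also be equal, by Claim~\ref{clm-forest}, and this is
the third bad event. Hence $G'$ has a cycle. As $G'$ is connected, the
search finds one.
\end{proof}

\section{The general case}

It remains to show that a graph far from being a forest has many useful
walks. This is the only place where we use the distance assumption.

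\begin{lemma}\label{lem-drift}
If $G$ is $\eps$-far from being a forest, then
$\frac1n\sum_{s\in V}p_s\ge\eps/4$.
\end{lemma}

\begin{proof}
Let $G$ have $\kappa$ connected components. A spanning forest has
$n-\kappa$ edges, so
\begin{equation}\label{eq-far}
|E|-n+\kappa\ge\eps dn .
\end{equation}
Start a random walk at a uniformly random vertex $v_0$. It is useful
with probability $p=\frac1n\sum_sp_s$. Its transition matrix $P$ is
symmetric, so every $v_t$ is uniform and $\E[\deg(v_t)]=2|E|/n$.

Fix $0\le t<\ell$. If $|R_t|>0$, then one edge at $v_t$ shortens $R_t$
and the others lengthen it. If $|R_t|=0$, they all lengthen it.
Therefore
\begin{equation}\label{eq-step}
\E\bigl[|R_{t+1}|-|R_t|\bigr]
=\frac{\E[\deg(v_t)]-2+2\,\pr[|R_t|=0]}{2d}
=\frac1d\left(\frac{|E|-n}{n}+\pr[|R_t|=0]\right).
\end{equation}

The last term accounts for the components. The eigenvalues of $P$ are
nonnegative, because $2P-I$ is symmetric and stochastic. The indicator
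vector of each component is an eigenvector with eigenvalue $1$. Hence
$\pr[v_t=v_0]=\operatorname{tr}(P^t)/n\ge\kappa/n$. If $v_t=v_0$ and
the walk is not useful, then its edges form a forest, and $R_t=R_0$ by
Claim~\ref{clm-forest}. It follows that $\pr[|R_t|=0]\ge\kappa/n-p$.

By \eqref{eq-far} and~\eqref{eq-step}, each step now increases the
expected length of the route by at least $\eps-p/d\ge\eps-p$. On the
other hand, $|R_\ell|\le\ell$ always, and $|R_\ell|<\eps\ell/2$ unless
the walk is useful. So
\[
(\eps-p)\,\ell\;\le\;\E\bigl[|R_\ell|\bigr]\;\le\;p\ell+\eps\ell/2,
\]
which gives $p\ge\eps/4$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
{\sc Cycle-freeness Tester}\\
{\bf Input:} Query access to $G$, and the parameters $n$, $d$, $\eps$
\begin{enumerate}
\item Run {\sc Cycle Finder} independently $\lceil20/\eps\rceil$ times,
each time from a uniformly random vertex.
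\item If some run outputs a cycle, REJECT and output that cycle.
Otherwise ACCEPT.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The tester rejects only on finding a cycle, so it accepts every forest.
Suppose that $G$ is $\eps$-far from being a forest. The vertices with
$p_s<\eps/8$ contribute at most $\eps/8$ to the average in
Lemma~\ref{lem-drift}. So at least an $\eps/8$ fraction of the vertices
have $p_s\ge\eps/8$. By Lemma~\ref{lem-single}, each run outputs a
cycle with probability at least $\eps/16$. All runs fail with
probability at most $(1-\eps/16)^{20/\eps}\le e^{-5/4}<1/3$.

In each run, every vertex of $G'$ is within distance $\ell$ of $s$ in
$G'$. The search tree thus has depth at most $\ell$, and any cycle
that is output has length at most $2\ell+1=O(\eps^{-2}\log(n/\eps))$.

Each step of a walk costs at most one query, for a total of at most
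$\lceil20/\eps\rceil m\ell=O(\eps^{-4}\sqrt n\log(n/\eps))$. If $G'$ is
stored in balanced search trees, then building and searching it takes
$O(\log n)$ operations per step.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL07}
D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
\emph{Electronic Journal of Probability}, 12:1454--1508, 2007.

\bibitem{BGJ26}
F.~Bencs, L.~A. Goldberg, M.~Jenssen, M.~Jerrum, G.~Pete, G.~Regts, and
Y.~Yin.
On the self-intersection time of non-backtracking random walks.
arXiv:2608.09729, 2026.

\bibitem{BSS08}
I.~Benjamini, O.~Schramm, and A.~Shapira.
Every minor-closed property of sparse graphs is testable.
In \emph{Proceedings of STOC}, 2008.

\bibitem{C85}
T.~K. Carne.
A transmutation formula for Markov chains.
\emph{Bulletin des Sciences Math\'ematiques}, 109:399--405, 1985.

\bibitem{CGRSSS}
A.~Czumaj, O.~Goldreich, D.~Ron, C.~Seshadhri, A.~Shapira, and
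C.~Sohler.
Finding cycles and trees in sublinear time.
\emph{Random Structures \& Algorithms}, 45(2):139--184, 2014.
arXiv:1007.4230.

\bibitem{D26}
B.~Dozier.
The birthday paradox for non-backtracking walks on regular graphs.
arXiv:2608.26321, 2026.

\bibitem{FR26}
Y.~Fei and R.~Rubinfeld.
Testing bipartiteness in logarithmic rounds.
arXiv:2606.13583, 2026.

\bibitem{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem{GR97}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32(2):302--343, 2002. Conference version in STOC
1997.

\bibitem{GR99}
O.~Goldreich and D.~Ron.
A sublinear bipartiteness tester for bounded degree graphs.
\emph{Combinatorica}, 19(3):335--373, 1999.

\bibitem{KSS18}
A.~Kumar, C.~Seshadhri, and A.~Stolman.
Finding forbidden minors in sublinear time: a $n^{1/2+o(1)}$-query
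one-sided tester for minor closed properties on bounded degree graphs.
In \emph{Proceedings of FOCS}, 2018.

\bibitem{LPP95}
R.~Lyons, R.~Pemantle, and Y.~Peres.
Ergodic theory on Galton--Watson trees: speed of random walk and
dimension of harmonic measure.
\emph{Ergodic Theory and Dynamical Systems}, 15(3):593--619, 1995.

\bibitem{RS96}
R.~Rubinfeld and M.~Sudan.
Robust characterizations of polynomials with applications to program
testing.
\emph{SIAM Journal on Computing}, 25(2):252--271, 1996.

\bibitem{S09}
C.~Seshadhri.
Testing cycle-freeness: Finding a certificate.
arXiv preprint, June 2009.

\bibitem{V85}
N.~Th. Varopoulos.
Long range estimates for Markov chains.
\emph{Bulletin des Sciences Math\'ematiques}, 109:225--252, 1985.

\bibitem{Y26}
Y.~Yoshida.
Tolerant testing for bipartiteness and unique games.
arXiv:2605.17760, 2026.

\end{thebibliography}

\end{document}
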